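\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[textwidth=16cm,textheight=22cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\nuh}{\nu^{\mathrm{hom}}}
\newcommand{\nul}{\nu_{\mathrm{Liou},N}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}

\title{The optimal exponent in the anisotropic Alt-Caffarelli-Friedman formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
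We consider two disjointly supported subsolutions of different elliptic operators with constant coefficients. In every dimension, we prove that the Alt-Caffarelli-Friedman functional of Soave and Terracini is monotone up to a multiplicative constant for all exponents up to and including the threshold of the Liouville theorem, and for no larger one. This threshold is strictly larger than their exponent whenever the operators are not proportional. In the plane we compute it explicitly.
\end{abstract}

\maketitle

\section{Introduction}

Two non-negative subharmonic functions with disjoint positivity sets cannot both grow slowly. The Alt-Caffarelli-Friedman (ACF) formula \cite{ACF} makes this precise: the product of their Dirichlet integrals on $B_r\subset\R^N$, weighted by $|x|^{2-N}$, is $r^{2\nu}$ times a non-decreasing function, with $\nu=2$. The same number is the least total degree of a homogeneous pair \cite{FH}, and it is the threshold in the corresponding Liouville theorem.

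We study what remains of this picture when the two functions are subsolutions of different operators with constant coefficients. After a linear change of variables, these are
\begin{equation}\label{A}
L_1=\operatorname{div}(A\nabla\,\cdot\,),\qquad L_2=\Delta,\qquad A=\operatorname{diag}(a_1,\dots,a_N),\quad 1=a_1\le\dots\le a_N .
\end{equation}
We call $(u_1,u_2)$ \emph{admissible} in an open set $D$ if $u_i\in H^1_\loc(D)$, $u_i\ge0$, $L_iu_i\ge0$ and $u_1u_2=0$ a.e. With $\Gamma_A(x)=|A^{-1/2}x|^{2-N}$, let
\[
I_1(x_0,r)=\int_{B_r(x_0)}\langle A\nabla u_1,\nabla u_1\rangle\,\Gamma_A(x-x_0)\,dx,\qquad
I_2(x_0,r)=\int_{B_r(x_0)}\frac{|\nabla u_2|^2}{|x-x_0|^{N-2}}\,dx,
\]
and $J_\nu(x_0,r)=r^{-2\nu}I_1(x_0,r)I_2(x_0,r)$.

Soave and Terracini \cite[Theorem 1.1]{ST} proved that $J_\nu$ is non-decreasing in $r$ for an exponent $\nu=\nu_{A,N}>0$, defined by a partition problem on the sphere (see \eqref{nuST} below). They also introduced the Liouville threshold $\nul$. It is the infimum of $\alpha_1+\alpha_2$ over the continuous admissible pairs in $\R^N$ with $u_i\not\equiv0$ and $u_i\le C(1+|x|^{\alpha_i})$, $\alpha_i>0$. They showed that $\nu_{A,N}\le\nul$, and that $\nul<2$ for suitable $A$. Whether $\nu_{A,N}=\nul$ is left open in \cite[Remark 3.3]{ST}.

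Homogeneous pairs with both degrees below $1$ appear for $N\ge3$ in \cite{CDS,ST}, and related profiles in $\R^4$ were recently applied to Bellman equations in \cite{FR}. In the plane, Tortone \cite{To} proved an ACF formula for one operator with measurable coefficients, whose exponent is sharp in that larger class. For the role of the two-operator setting in the study of elliptic measure, see \cite{GS}. We know of no earlier determination of the best exponent for a given $A\ne\Id$.

A continuous admissible pair in $\R^N$ with $u_1,u_2\not\equiv0$ is \emph{self-similar, of degrees} $\alpha_1,\alpha_2>0$, if for some $\lambda>1$
\[
u_i(\lambda x)=\lambda^{\alpha_i}u_i(x)\qquad\text{for all }x\in\R^N,\ i=1,2.
\]
It is \emph{homogeneous} if this holds for every $\lambda$. We let $\nu^*$ and $\nuh$ be the infima of $\alpha_1+\alpha_2$ over self-similar and over homogeneous pairs, respectively. The pair $(x_1^+,x_1^-)$ shows that $\nu^*\le\nuh\le2$.

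\begin{theorem}\label{thm:main}
Let $N\ge2$ and let $A$ be as in \eqref{A}. There is $C=C(A,N)$ with the following properties.
\begin{itemize}
\item[($i$)] For every admissible pair in $B_R$ and every $x_0\in B_R$,
\[
J_{\nu^*}(x_0,r)\le C\,J_{\nu^*}(x_0,\rho)\qquad\text{for }0<r\le\rho<\operatorname{dist}(x_0,\pa B_R).
\]
\item[($ii$)] Some admissible pair in $\R^N$ satisfies $C^{-1}\le J_{\nu^*}(0,r)\le C$ for all $r>0$. Hence ($i$) fails for every larger exponent, whatever the constant.
\item[($iii$)] $\nu^*=\nul$.
\end{itemize}
\end{theorem}

Thus $\sup_{s\le r}J_{\nu^*}(x_0,s)$ is a monotone functional with the optimal exponent, comparable to $J_{\nu^*}(x_0,r)$. Moreover, for $\nu<\nu^*$ one has $J_\nu(x_0,r)\le J_\nu(x_0,\rho)$ as soon as $(\rho/r)^{2(\nu^*-\nu)}\ge C$. The constant in ($i$) cannot be dropped: in the plane, $J_{\nu^*}$ fails to be monotone for every $A\neq\Id$ (Remark \ref{rem:const}).

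\medskip
\noindent\textbf{The value of the optimal exponent.} For $K\ge1$, define
\begin{equation}\label{nK}
\fn(K)=\min_{0\le s<\pi/2}\left\{\frac{\pi}{\pi-2s}+\frac{\pi}{\pi+2\arctan(K\tan s)}\right\}.
\end{equation}
This function decreases strictly from $\fn(1)=2$ to $3/2$, and $\fn(K)=2-\frac18(K-1)^2+O((K-1)^3)$ as $K\to1$.

\begin{theorem}\label{thm:plane}
Let $N=2$ and $A=\operatorname{diag}(1,K^2)$, $K>1$. Then $\nu^*=\nuh=\fn(K)$, and this value is attained by homogeneous pairs. Moreover, for every $\alpha>\fn(K)/2$ there is a self-similar pair of degrees $(\alpha,\alpha)$.
\end{theorem}

By comparison, $\nu_{A,2}\to1/2$ as $K\to\infty$. The last statement cannot be obtained from homogeneous pairs, since in the plane one of their degrees is always at least $1$. In general dimension we have the following estimates. The first one answers the question in \cite[Remark 3.3]{ST}.

\begin{theorem}\label{thm:bounds}
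Let $N\ge2$ and let $A\ne\Id$ be as in \eqref{A}. Then:
\begin{itemize}
\item[($i$)] $\nu_{A,N}<\nu^*\le\nuh\le\fn(\sqrt{a_N})<2$;
\item[($ii$)] $\nu^*\ge2-\frac12\sum_j(\sqrt{a_j}-1)^2$;
\item[($iii$)] $\nuh\le\big(1+C_N(\nu^*)^{1/4}\big)\nu^*$, with $C_N$ depending only on $N$.
\end{itemize}
\end{theorem}

In particular $2-\nu^*$ is exactly of order $(a_N-1)^2$ near the identity. For $N\ge3$ the loss in \cite{ST} is linear, since $\nu_{A,N}\le1+a_N^{-N/2}$ by the proof of Lemma 2.4 there. For $N\ge3$ we have no closed formula for $\nu^*$, and we do not know whether $\nu^*=\nuh$. Point ($iii$) is what we can prove in that direction.

The obstacle pointed out in \cite{ST} is that the natural level sets of the two operators, spheres and ellipsoids, are different. Our proof of Theorem \ref{thm:main} does not slice at all. We cut an arbitrary pair at two good scales and join the ends, at a bounded cost, to form a self-similar pair. This is in the spirit of the separation lemmas for Brownian intersection exponents \cite{La,LSW}. In the plane we then encode both phases in one circle-valued function, and remove its dependence on the scale by the min-max device of Aubry-Mather theory \cite{Mo}. Planar domains invariant under one dilation were studied, for the Laplacian, in \cite{ADP}. Theorem \ref{thm:bounds}($ii$) uses the doubling of variables of \cite{IL}, with the reflection coupling of \cite{LR}.

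\medskip
\noindent\textbf{Structure of the paper.} Section \ref{sec:ACF} is devoted to Theorem \ref{thm:main}, and Section \ref{sec:value} to Theorems \ref{thm:plane} and \ref{thm:bounds}. In Section \ref{sec:liou} we derive Liouville theorems and comment on segregation problems.

\section{The Alt-Caffarelli-Friedman formula with the optimal exponent}\label{sec:ACF}

We take $x_0=0$ and omit it from the notation. Unless otherwise stated, $c,C>0$ depend only on $A$ and $N$. We write $S_r=\pa B_r$, and $j$ denotes the index in $\{1,2\}$ different from $i$. We use the following notation and standard facts.

\begin{itemize}
\item Subsolutions are identified with their upper semicontinuous representatives. We set $M_i(r)=\sup_{B_r}u_i$ and $M=M_1M_2$. The mean value inequality and the weighted Caccioppoli inequality (see the proof of \cite[Theorem 3.1]{ST}) give
\begin{equation}\label{basic}
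M_i(r/2)\le C\fint_{B_r}u_i,\qquad I_i(r/2)\le CM_i(r)^2 .
\end{equation}
By the Poincar\'e inequality,
\begin{equation}\label{poinc}
\fint_{B_r}u_i^2\le C_\eta I_i(r)\qquad\text{if }|\{u_i=0\}\cap B_r|\ge\eta|B_r|.
\end{equation}

\item Suppose that $u_i\le m$ in $B_1$, and $u_i\le m/2$ on a subset of $B_{1-\delta}$ of measure at least $\eta$. By the weak Harnack inequality, $u_i\le(1-\kappa)m$ in $B_{1-\delta}$, with $\kappa=\kappa(\delta,\eta,A,N)\in(0,1/2)$. In any ball, one component of an admissible pair vanishes on half of the volume. By iteration there is $\nu_0>0$ such that, around any center,
\begin{equation}\label{rough}
M(r)\le C(r/\rho)^{\nu_0}M(\rho)\qquad\text{for }r\le\rho .
\end{equation}

\item Admissible pairs can be approximated by continuous ones. Indeed, every point is a Lebesgue point of $u_i$, so $u_1u_2=0$ everywhere. Mollifying $u_1$ with a kernel radial in $A^{-1/2}x$, and $u_2$ with a radial kernel, we get smooth subsolutions $u_i^\eps\downarrow u_i$. By Dini's theorem $\min(u_1^\eps,u_2^\eps)\to0$ locally uniformly. So, on a given relatively compact subdomain and for a given $\eta>0$, the functions $(u_i^\eps-\eta)^+$ form an admissible pair when $\eps$ is small.

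\item $X_i$ is the diffusion with generator $L_i$. Its hitting probabilities are invariant under dilations.
\end{itemize}

\subsection{Blocks and self-similar pairs}

Let $o_1=(1,0,\dots,0)$, $o_2=-o_1$, $U_i=B_{1/8}(o_i)$ and $F_i=\overline{B_{1/16}(o_i)}$. A \emph{block of ratio} $\lambda\ge4$ is a pair of disjoint open sets $\Omega_1,\Omega_2$ such that
\[
U_i\cup\lambda U_i\subset\Omega_i\subset U_i\cup\lambda U_i\cup\{1<|x|<\lambda\}.
\]
Its \emph{gains} are the numbers
\[
p_i=\min_{x\in F_i}\mathbb P_x\big(X_i\text{ hits }\lambda F_i\text{ before leaving }\Omega_i\big).
\]
If $(\Omega_1',\Omega_2')$ is another block, with ratio $\lambda'$ and gains $p_i'$, then $\Omega_i\cap\lambda\Omega_j'=\emptyset$. This holds because $\lambda\Omega_j'\subset\lambda U_j\cup\{|x|>\lambda\}$, while $\Omega_i$ misses $\lambda U_j$ and $\Omega_i\cap\{|x|>\lambda\}\subset\lambda U_i\subset\lambda\Omega_i'$. Hence blocks can be \emph{concatenated}: the sets $\Omega_i\cup\lambda\Omega_i'$ form a block of ratio $\lambda\lambda'$. By the strong Markov property its gains are at least $p_ip_i'$.

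We call a self-similar pair \emph{regular} if:
\begin{itemize}
\item the sets $\{u_i>0\}$ are connected, and their closures meet only at $0$;
\item $u_i$ is locally Lipschitz in $\R^N\setminus\{0\}$, and near each point of $\{u_i>0\}$ it is the maximum of finitely many $L_i$-harmonic functions.
\end{itemize}

\begin{lemma}\label{lem:block}
Let a block have ratio $\lambda$ and gains $p_i>\lambda^{-\alpha_i}$. Then there is a regular self-similar pair of degrees $(\alpha_1,\alpha_2)$. In particular, every block satisfies $p_1p_2\le\lambda^{-\nu^*}$.
\end{lemma}

\begin{proof}
Note that $\alpha_i>0$, as $p_i\le1$. For a smooth connected open set $D_i$ with $F_i\cup\lambda F_i\subset D_i\subset\subset\Omega_i$, let $w_i$ be the continuous function equal to $1$ on $\lambda F_i$, equal to $0$ outside $D_i$, and $L_i$-harmonic in $D_i\setminus\lambda F_i$. It is Lipschitz, positive in $D_i$, and a subsolution outside $\lambda F_i$. By exhausting the component of $\Omega_i$ which contains $F_i\cup\lambda F_i$, we can choose $D_i$ so that $w_i>\lambda^{-\alpha_i}$ on $F_i$. Set
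\[
u_i(x)=\sup_{k\in\Z}\lambda^{k\alpha_i}w_i(\lambda^{-k}x).
\]
Away from $0$, only finitely many terms are locally non-zero. The $k$-th term is a subsolution outside $\lambda^{k+1}F_i$. Near that ball it is at most $\lambda^{k\alpha_i}$, so it is smaller than the next term and can be discarded. Thus $L_iu_i\ge0$ in $\R^N\setminus\{0\}$, and $u_i$ has the required local structure. Also $u_i(\lambda x)=\lambda^{\alpha_i}u_i(x)$, so $u_i$ is continuous at $0$, where it vanishes. The sub-mean value property at $0$ is then trivial, and $u_i\in H^1_\loc(\R^N)$ by the Caccioppoli inequality. Finally, $\{u_i>0\}=\bigcup_k\lambda^kD_i$ is connected, and $\lambda^k\Omega_1\cap\lambda^l\Omega_2=\emptyset$ for all $k,l$.
\end{proof}

\subsection{A closing lemma}

We now extract blocks from an arbitrary pair. No information on the shape of the positivity sets is needed.

\begin{lemma}\label{lem:close}
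Let $(u_1,u_2)$ be continuous and admissible in a neighborhood of $\overline{B_R}$, $R\ge2$, and suppose that $0<M(2)\le8M(1)$. There are non-increasing functions $q_1,q_2:[2,R]\to(0,1]$, with product $q$, such that:
\begin{itemize}
\item[($a$)] $q_i(r)\ge c\,M_i(1)/M_i(r)$;
\item[($b$)] if $4\le r\le R$ and $q(r/2)\le8q(r)$, there is a block of ratio $16r$ with gains $p_i\ge c\,q_i(r)$.
\end{itemize}
For a pair in $\R^N$, the same holds with $q_i$ defined on $[2,\infty)$.
\end{lemma}

\begin{proof}
\emph{Step 1: the inner end.} Choose $x_i\in S_1$ with $u_i(x_i)=M_i(1)$. By \eqref{rough} centered at $x_i$,
\[
M_i(1)\sup_{B_{4\delta}(x_i)}u_j\le C\delta^{\nu_0}M(2)\le8C\delta^{\nu_0}M(1).
\]
Fix $\delta=\delta(A,N)<1/16$ so that $u_j\le M_j(1)/2$ in $B_{4\delta}(x_i)$, for $i=1,2$. In particular $|x_1-x_2|\ge4\delta$. The set $B_{4\delta}(x_j)\cap B_{1-\delta}$ contains a ball of radius $\delta$. So the weak Harnack inequality gives $u_i\le(1-\kappa)M_i(1)$ in $B_{1-\delta}$, with $\kappa=\kappa(A,N)<1/2$. Put
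\[
\tilde u_i=\big(u_i-(1-\kappa)M_i(1)\big)^+,\qquad G_i=\{\tilde u_i>0\}\cup B_{2\delta}(x_i).
\]
The open sets $G_1,G_2$ are disjoint, and $G_i\cap B_{1-\delta}\subset B_{2\delta}(x_i)$. Define
\[
q_i(r)=\mathbb P_{x_i}\big(X_i\text{ reaches }S_r\text{ before leaving }G_i\big).
\]
The subsolution $\tilde u_i$ vanishes outside $G_i$. By optional stopping, $\kappa M_i(1)=\tilde u_i(x_i)\le q_i(r)M_i(r)$, which is ($a$).

\emph{Step 2: the outer end.} Let $r$ be as in ($b$). By monotonicity, $q_i(r/2)\le8q_i(r)$ for both $i$. We start $X_i$ at $x_i$, stop it on $S_r$, and call $E_i$ the event that it stays in $G_i$.

For $\eta<1/2$, let $\eps(\eta)$ be the supremum, over $i$, $x\in S_{r/2}$ and $z\in S_r$, of the probability that $X_i$, started at $x$ and stopped on $S_r$, meets $\overline{B_{\eta r}(z)}$. It does not depend on $r$. Comparison with the fundamental solution shows that $\eps(\eta)\to0$ as $\eta\to0$. By the strong Markov property on $S_{r/2}$,
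\begin{equation}\label{avoid}
\mathbb P\big(E_i\cap\{X_i\text{ meets }\overline{B_{\eta r}(z)}\}\big)\le q_i(r/2)\eps(\eta)\le8\eps(\eta)q_i(r)\qquad\text{for every }z\in S_r .
\end{equation}

Fix $\eta_1<1/16$ with $8\eps(4\eta_1)\le1/2$, and cover $S_r$ with $n_1$ balls of radius $\eta_1r$ centered on it. Then fix $\eta_2\le\eta_1/4$ with $8\eps(4\eta_2)\le1/(2n_1)$, and cover $S_r$ with $n_2$ balls of radius $\eta_2r$ centered on it. These four numbers depend only on $A$ and $N$.

Choose $z_1\in S_r$ such that, with probability at least $q_1(r)/n_1$, the event $E_1$ occurs and $X_1$ ends in $B_{\eta_1r}(z_1)$. By \eqref{avoid}, we can then choose $z_2\in S_r$ such that, with probability at least $q_2(r)/(2n_2)$, the event $E_2$ occurs, $X_2$ avoids $\overline{B_{4\eta_1r}(z_1)}$, and it ends in $B_{\eta_2r}(z_2)$. In particular $|z_1-z_2|\ge3\eta_1r$. By \eqref{avoid} again, with probability at least $q_1(r)/(2n_1)$ the event $E_1$ occurs, $X_1$ avoids $\overline{B_{4\eta_2r}(z_2)}$, and it ends in $B_{\eta_1r}(z_1)$.

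The open sets
\[
G_i'=\Big((G_i\cap B_r)\setminus\overline{B_{4\eta_jr}(z_j)}\Big)\cup B_{2\eta_ir}(z_i)
\]
are disjoint, and $G_i'\supset B_{2\delta}(x_i)$. We have shown that
\begin{equation}\label{cross}
\mathbb P_{x_i}\big(X_i\text{ reaches }B_{\eta_ir}(z_i)\text{ before leaving }G_i'\big)\ge c\,q_i(r).
\end{equation}

\emph{Step 3: two corridors.} Any two distinct points of $S_1$ can be moved to $(o_1,o_2)$, along paths of bounded length, without decreasing their distance: first make them antipodal, then rotate them. So there are maps $\omega_i:[1/4,1]\to S_1$ and $\omega_i':[1,4]\to S_1$, with bounded Lipschitz constants, such that
\begin{align*}
&\omega_i=o_i\text{ on }[\tfrac14,\tfrac13], &&\omega_i=x_i\text{ on }[\tfrac12,1], &&|\omega_1-\omega_2|\ge4\delta,\\
&\omega_i'=z_i/r\text{ on }[1,2], &&\omega_i'=o_i\text{ on }[3,4], &&|\omega_1'-\omega_2'|\ge3\eta_1 .
\end{align*}
With $\omega$ ranging in $S_1$, let
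\begin{align*}
T_i&=\{\rho\omega:\tfrac14<\rho<1-\delta,\ |\omega-\omega_i(\rho)|<\delta\},\\
T_i'&=\{\rho\omega:r<\rho<4r,\ |\omega-\omega_i'(\rho/r)|<\eta_2\},
\end{align*}
and $\Omega_i=\frac14U_i\cup T_i\cup G_i'\cup T_i'\cup4rU_i$. The identity $|\rho\omega-\omega'|^2=(1-\rho)^2+\rho|\omega-\omega'|^2$, for $\omega,\omega'\in S_1$, shows that $T_i$ misses $B_{2\delta}(x_j)$ and that $T_i'$ misses $B_{2\eta_jr}(z_j)$. Hence $\Omega_1\cap\Omega_2=\emptyset$, and $(4\Omega_1,4\Omega_2)$ is a block of ratio $16r$.

Let $w_i(x)$ be the probability that $X_i$, started at $x$, hits $4rF_i$ before leaving $\Omega_i$. This is a non-negative supersolution in $\Omega_i$, equal to $1$ on $4rF_i$ and $L_i$-harmonic elsewhere. A Harnack chain of bounded length along $T_i'$ gives $w_i\ge c$ in $B_{\eta_ir}(z_i)$. Then $w_i(x_i)\ge c\,q_i(r)$, by \eqref{cross}. A second chain along $T_i$ gives $w_i\ge c\,q_i(r)$ on $\frac14F_i$, which proves ($b$).
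\end{proof}

\begin{corollary}\label{cor:reg}
Suppose there is a self-similar pair of degrees $(\alpha_1,\alpha_2)$, with $\alpha_1+\alpha_2<3$. Then, for arbitrarily large integers $m$, there is a block of ratio $2^m$ with gains $p_i\ge c\,2^{-m\alpha_i}$, where $c$ depends on the pair but not on $m$. Consequently $\nu^*$ is also the infimum of $\alpha_1+\alpha_2$ over regular self-similar pairs.
\end{corollary}

\begin{proof}
$M_i(r)$ is comparable to $r^{\alpha_i}$, so after a dilation $M(2)\le8M(1)$. By Lemma \ref{lem:close}($a$), $q_i(r)\ge cr^{-\alpha_i}$. Since $\alpha_1+\alpha_2<3$, the hypothesis of ($b$) holds for infinitely many dyadic $r$. The last statement follows from Lemma \ref{lem:block}.
\end{proof}

\subsection{The monotonicity formula}

We first prove the estimate for the suprema.

\begin{proposition}\label{prop:sup}
Every admissible pair in $B_\rho$ satisfies $M(r)\le C(r/\rho)^{\nu^*}M(\rho)$ for $0<r\le\rho$.
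\end{proposition}

\begin{proof}
By approximation, scaling, and the monotonicity of $M$, it suffices to prove
\begin{equation}\label{dyadic}
M(1)\le C\,2^{-n\nu^*}M(2^n)
\end{equation}
for continuous pairs in a neighborhood of $\overline{B_{2^n}}$, with $n\ge1$ and $M(1)>0$.

Suppose first that $M(2)\le8M(1)$, and let $r\ge4$ be dyadic. If $q(r/2)\le8q(r)$, Lemmas \ref{lem:close} and \ref{lem:block} give $r^{\nu^*}q(r)\le C$. Otherwise $r^{\nu^*}q(r)\le(r/2)^{\nu^*}q(r/2)$, because $\nu^*\le2$. As $q(2)\le1$, induction yields $q(2^n)\le C2^{-n\nu^*}$. Now \eqref{dyadic} follows from Lemma \ref{lem:close}($a$).

In general, let $k$ be the first integer in $[0,n-1]$ with $M(2^{k+1})\le8M(2^k)$, and $k=n$ if there is none. By the previous case, rescaled,
\[
M(1)\le8^{-k}M(2^k)\le C\,8^{-k}2^{-(n-k)\nu^*}M(2^n)\le C\,2^{-n\nu^*}M(2^n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
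($i$) Since $I_1I_2$ is non-decreasing, we may take $r=4^{-n}\rho$. Let $\eta\le1/2$. Call a radius $s$ \emph{unbalanced} if $|\{u_i>0\}\cap B_s|\le\eta|B_s|$ for some $i$. For such $s$ and $i$, \eqref{basic}, the Cauchy-Schwarz inequality and \eqref{poinc} give
\[
I_i(s/4)\le C\Big(\fint_{B_s}u_i\Big)^2\le C\eta\fint_{B_s}u_i^2\le C\eta I_i(s),
\]
with $C$ independent of $\eta$. Fix $\eta$ so that $C\eta\le4^{-4}$. Then $J_{\nu^*}(s/4)\le J_{\nu^*}(s)$ for unbalanced $s$.

If $s$ is not unbalanced, each $u_i$ vanishes on a fraction $\eta$ of $B_s$, so $M_i(s/2)^2\le CI_i(s)$. For $r\le s/4$, Proposition \ref{prop:sup} then yields
\[
I_1(r)I_2(r)\le CM(2r)^2\le C(r/s)^{2\nu^*}M(s/2)^2\le C(r/s)^{2\nu^*}I_1(s)I_2(s).
\]
We use the first estimate along $s=\rho,\rho/4,\dots$, until we reach either $r$ or a radius which is not unbalanced. In the latter case we apply the second estimate once. This proves ($i$).

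($ii$) For each $n$, take a self-similar pair with $\alpha_1+\alpha_2\le\nu^*+1/n$, and put $m(t)=\log M(e^t)-\nu^*t$. The function $m(t)-(\alpha_1+\alpha_2-\nu^*)t$ is bounded, so $m(t_n+n)-m(t_n-n)\le3$ for some $t_n$. After a dilation and a normalization, $t_n=0$ and $M_1(1)=M_2(1)=1$. By Proposition \ref{prop:sup}, $m(t)\le m(t')+C$ for $t\le t'$. Hence $|m|\le C$ on $[-n,n]$.

These pairs are therefore locally uniformly bounded, and bounded in $H^1_\loc$. A subsequence converges in $L^2_\loc$ and a.e.\ to an admissible pair in $\R^N$. By \eqref{basic}, the limit satisfies $cr^{\nu^*}\le M(r)\le Cr^{\nu^*}$ for all $r>0$, and thus $J_{\nu^*}\le C$. Moreover $M_i(r)\le CM_i(r/2)\le C\fint_{B_r}u_i$. So each set $\{u_i>0\}$ fills a fixed fraction of every $B_r$, and \eqref{poinc} gives $J_{\nu^*}\ge c$.

($iii$) Self-similar pairs are competitors for $\nul$, so $\nul\le\nu^*$. Conversely, by Proposition \ref{prop:sup}, an admissible pair in $\R^N$ with non-trivial components has $M(\rho)\ge c\rho^{\nu^*}$ for large $\rho$, where $c>0$ depends on the pair.
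\end{proof}

\section{The value of the optimal exponent}\label{sec:value}

We use the coordinates $t=\log|x|$ and $\theta=x/|x|$, in which dilations become translations. Let $h_1,h_2:\R\to\R$ be Lipschitz. Let $Q_1(\theta,\cdot)$ and $Q_2(\theta,\cdot)$ be non-negative quadratic forms depending continuously on $\theta$, and let $V$ be continuous. For Lipschitz $w(t,\theta)$, $T$-periodic in $t$, put
\begin{equation}\label{F}
\cF(w)=\frac1T\int_0^T\!\!\int_{S_1}\Big[Q_1\big(\theta,\nabla h_1(w)\big)+Q_2\big(\theta,\nabla h_2(w)\big)+V(\theta,w)\Big]\,d\theta\,dt,
\end{equation}
where $\nabla$ is the gradient in $(t,\theta)$. For $N=2$ we regard $\theta$ as an angle. In that case we also allow functions with $w(t,\theta+2\pi)=w(t,\theta)+2$, provided $V=0$ and $h_1',h_2'$ are $2$-periodic.

\begin{lemma}\label{lem:sort}
For every such $w$ there is a Lipschitz function $\bar w$ of the same class, independent of $t$, with $\cF(\bar w)\le\cF(w)$.
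\end{lemma}

\begin{proof}
At each point, arrange the $n$ numbers $w(t+kT/n,\theta)$, $k=1,\dots,n$, in increasing order. This defines functions $w_1\le\dots\le w_n$ of the same class. They are $T/n$-periodic in $t$, and satisfy the same Lipschitz and local bounds as $w$. They arise from the translates of $w$ by finitely many replacements of two functions with their minimum and maximum. Each replacement preserves the sum of the values of $\cF$. Thus $\sum_k\cF(w_k)=n\cF(w)$, and one of them, say $w^{(n)}$, has $\cF(w^{(n)})\le\cF(w)$.

A subsequence of $w^{(n)}$ converges uniformly to a function $\bar w$ independent of $t$. Then $\nabla h_i(w^{(n)})\rightharpoonup\nabla h_i(\bar w)$ weakly in $L^2$, and we conclude by lower semicontinuity.
\end{proof}

\subsection{The exponent in dimension $N=2$}

Let $A=\operatorname{diag}(1,K^2)$, and write
\[
A^{-1/2}(\cos\theta,\sin\theta)=e^{f(\theta)}\big(\cos\Theta(\theta),\sin\Theta(\theta)\big),\qquad
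\Theta'(\theta)=\frac{K}{K^2\cos^2\theta+\sin^2\theta},\quad\Theta(0)=0.
\]
The coordinates $(t+f(\theta),\Theta(\theta))$ are conformal for $L_1$. For an arc $\omega$, let $|\omega|_A=\int_\omega\Theta'$.

\begin{proof}[Proof of Theorem \ref{thm:plane}]
\emph{Step 1: homogeneous pairs.} Each arc $\omega$ gives a homogeneous pair. Here $u_1$ is $L_1$-harmonic in the sector over $\omega$, with degree $\pi/|\omega|_A$, and $u_2$ is harmonic in the complementary sector, with degree $\pi/(2\pi-|\omega|)$.

The function $\Theta'$ is even, $\pi$-periodic and increasing on $[0,\pi/2]$, and half circles have $|\omega|_A=\pi$. So, among arcs of a given length less than $\pi$, the quantity $|\cdot|_A$ is largest for the one centered at $\pi/2$ and smallest for the one centered at $0$. Any arc is a half circle plus or minus such a short arc. Put $s'=\arctan(K\tan s)$. The arcs maximizing $|\omega|_A$ for given $|\omega|$ then have
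\[
(|\omega|,|\omega|_A)=(\pi+2s,\pi+2s')\quad\text{or}\quad(\pi-2s',\pi-2s),\qquad 0\le s<\pi/2 .
\]
The corresponding degrees are $\big(\frac\pi{\pi+2s'},\frac\pi{\pi-2s}\big)$ in the first case, and the same numbers in reverse order in the second. Therefore
\begin{equation}\label{arcs}
\min_\omega\left\{\frac\pi{|\omega|_A}+\frac\pi{2\pi-|\omega|}\right\}=\fn(K),
\end{equation}
and $\nuh\le\fn(K)$. The expression in \eqref{nK} has derivative $2(1-K)/\pi<0$ at $s=0$. Hence $\fn(K)<2$, and the minimum is attained at some $s>0$.

By Corollary \ref{cor:reg}, the equalities $\nu^*=\nuh=\fn(K)$ follow if we prove $\alpha_1+\alpha_2\ge\fn(K)$ for every regular self-similar pair. Fix such a pair, with ratio $\lambda=e^T$.

\emph{Step 2: uniformization.} Let $D_i$ be the union of the balls $B_{\eta|y|}(y)$ with $u_i(y)>0$. For small $\eta$, these are disjoint connected open sets, invariant under $x\mapsto\lambda x$, and $\operatorname{supp}u_i\setminus\{0\}\subset D_i$. The set $D_j\cup\{0\}$ is connected and unbounded, so no Jordan curve in $D_i$ surrounds any of its points. Adding to $D_i$ the interiors of all its Jordan curves, we obtain disjoint simply connected invariant domains $G_1,G_2\subset\R^2\setminus\{0\}$.

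Give $G_i$ the conformal structure of $L_i$. Its quotient by the dilation is a doubly connected surface. This surface has finite modulus: in the logarithmic metric it has finite area, and its non-contractible loops have length at least $T$. Hence there is a conformal map $\zeta_i$ of $G_i$ onto the strip $\R\times(0,\pi)$, with $\zeta_i(\lambda x)=\zeta_i(x)+(\ell_i,0)$ for some $\ell_i>0$.

We claim that $\ell_i\le\alpha_iT$. The function $v=u_i\circ\zeta_i^{-1}$ is subharmonic. It vanishes near the boundary of the strip, since its support is compact in the quotient. So $y(\xi)=\int_0^\pi v(\xi,\tau)\sin\tau\,d\tau$ satisfies $y''\ge y$ in distributions. With $a=\alpha_iT/\ell_i>0$, the function $e^{-a\xi}y$ is periodic, non-negative and non-trivial. Integrating $e^{-a\xi}(y''-y)\ge0$ over a period gives $a^2\ge1$, which is the claim.

Let $\psi_i:G_i\to(0,1)$ be the second component of $\zeta_i$ divided by $\pi$. It is invariant under the dilation. Its conformal Dirichlet integral over a period is $\ell_i/\pi\le\alpha_iT/\pi$.

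\emph{Step 3: one function for both phases.} The curves $\sigma_i=\{\psi_i=1/2\}$ are smooth, simple, disjoint, and run from $0$ to $\infty$. By the Jordan curve theorem, they divide $\R^2\setminus\{0\}$ into two regions $W$ and $W'$. The two halves of $G_i\setminus\sigma_i$ lie in different regions. Replacing $\psi_i$ with $1-\psi_i$ if necessary, we may assume that $W$ contains $\{\psi_2>1/2\}$ and $\{\psi_1<1/2\}$.

Given $\eps>0$, take a smooth $h:[0,1]\to[0,1]$ with $h=0$ near $0$, $h=1$ near $1$, $0\le h'\le1+\eps$, $h(1/2)=1/2$ and $h'(1/2)>0$. Define $\Psi:\R^2\setminus\{0\}\to\R/2\Z$ by
\[
\Psi=\begin{cases}
h(\psi_2)&\text{in }G_2,\\
1+h(\psi_1)&\text{in }G_1,\\
1&\text{in }W\setminus(G_1\cup G_2),\\
0&\text{in }W'\setminus(G_1\cup G_2).
\end{cases}
\]
This map is smooth and invariant under the dilation. The preimage of the regular value $1/2$ is $\sigma_2$, so $\Psi$ has degree $\pm1$ on circles around $0$. Passing to $1-\Psi$ if needed, we assume that the degree is $1$. Then $\Psi$ lifts to a smooth real function $\psi$ with
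\[
\psi(t,\theta+2\pi)=\psi(t,\theta)+2,\qquad\psi(t+T,\theta)=\psi(t,\theta)+2k\quad\text{for some }k\in\Z .
\]
Let $h_2$ be the primitive, vanishing at $0$, of the indicator function of $(0,1)+2\Z$, and let $h_1(y)=y-h_2(y)$. We use \eqref{F} with $V=0$ and with the two conformal energies
\[
Q_1(\theta,\nabla w)=\Theta'w_t^2+\frac{(w_\theta-f'w_t)^2}{\Theta'},\qquad Q_2(\theta,\nabla w)=w_t^2+w_\theta^2 .
\]
The integrand associated with $\psi$ is $T$-periodic. By Step 2, its integral $E$ over one period satisfies
\begin{equation}\label{E}
E\le(1+\eps)^2(\alpha_1+\alpha_2)T/\pi .
\end{equation}

\emph{Step 4: removing the dependence on $t$.} If $k\ne0$, the phases spiral and $\psi$ is not periodic in $t$. We therefore also use the mirror image $\tilde\psi(t,\theta)=1-\psi(t,-\theta)$. It has degree $1$ and winding $-k$. It has the same energy $E$, because $f$ and $\Theta'$ are even and $y\mapsto1-y$ preserves $(0,1)+2\Z$.

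For $n\ge1$, define $w=\psi$ for $t\in[0,nT]$, and $w=\tilde\psi(t-nT-1,\theta)+2kn$ for $t\in[nT+1,2nT+1]$. On $[nT,nT+1]$, interpolate linearly between $\psi(0,\cdot)+2kn$ and $\tilde\psi(0,\cdot)+2kn$. On $[2nT+1,2nT+2]$, interpolate linearly from $\tilde\psi(0,\cdot)$ back to $\psi(0,\cdot)$. Then $w$ extends periodically in $t$, and
\[
\cF(w)\le\frac{2nE+C}{2nT+2},
\]
with $C$ depending on $\psi$ but not on $n$.

Let $\bar w(\theta)$ be given by Lemma \ref{lem:sort}. Choose $\theta_0<\theta_1<\theta_0+2\pi$ with $\bar w(\theta_0)=0$ and $\bar w(\theta_1)=1$, and let $\omega=(\theta_1,\theta_0+2\pi)$. The function $h_2(\bar w)$ goes from $0$ to $1$ on $(\theta_0,\theta_1)$, and $h_1(\bar w)$ does the same on $\omega$. By the Cauchy-Schwarz inequality and \eqref{arcs},
\[
\cF(w)\ge\cF(\bar w)\ge\frac1{|\omega|_A}+\frac1{2\pi-|\omega|}\ge\frac{\fn(K)}\pi .
\]
Letting $n\to\infty$ and then $\eps\to0$, we deduce from \eqref{E} that $\alpha_1+\alpha_2\ge\fn(K)$.

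\emph{Step 5: equal degrees.} Step 1 provides two optimal pairs, of degrees $(\beta_1,\beta_2)$ and $(\beta_2,\beta_1)$. Corollary \ref{cor:reg} turns them into blocks of ratios $2^m$ and $2^{m'}$, with $m$ and $m'$ as large as we wish. Concatenate $m'$ copies of the first with $m$ copies of the second. The resulting block has ratio $2^{2mm'}$, and both its gains are at least $c^{m+m'}2^{-mm'\fn(K)}$. Given $\alpha>\fn(K)/2$, this exceeds $2^{-2mm'\alpha}$ for large $m,m'$, and Lemma \ref{lem:block} applies.
\end{proof}

\begin{remark}\label{rem:const}
For $N=2$ and $K>1$, the functional $J_{\nu^*}$ is not monotone in general. Take the optimal pair with $\omega=(s',\pi-s')$. Let $(\varrho,\phi)$ be polar coordinates for $A^{-1/2}x$, with $\phi$ measured from the vertical axis. Then $u_1=\varrho^\alpha\cos\alpha\phi$ for $|\phi|<\pi/(2\alpha)$, with $\alpha>1$. Adding $\varrho^{3\alpha}\cos3\alpha\phi$ in this sector gives an admissible pair in a small ball.

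The disc $B_r$ is $\{\varrho<r\,b(\phi)\}$, with $b$ even and strictly increasing in $|\phi|\le\pi/2$. For the new pair $I_1(r)=c_0r^{2\alpha}+c_1r^{4\alpha}+c_2r^{6\alpha}$, where $c_1$ is a positive multiple of
\[
\int_{-\pi/(2\alpha)}^{\pi/(2\alpha)}b(\phi)^{4\alpha}\cos2\alpha\phi\,d\phi<0 .
\]
Thus $J_{\nu^*}$ is strictly decreasing for small $r$.
\end{remark}

\subsection{Estimates in dimension $N\ge2$}

We recall the definition of $\nu_{A,N}$. On $S_1$, let
\[
\mu=\langle Ax,x\rangle,\qquad \mathcal T_A(\varphi)=\langle A\nabla\varphi,\nabla\varphi\rangle-\langle A\nabla\varphi,x\rangle^2/\mu .
\]
The second quantity depends only on $\varphi|_{S_1}$, and is comparable to the squared tangential gradient \cite[Remark 2.1]{ST}. Let $\Lambda(A,\varphi)$ be the infimum of $\int_{S_1}\mathcal T_A(\psi)/\int_{S_1}\psi^2\mu$ over the non-zero $\psi\in H^1(S_1)$ which vanish a.e.\ on $\{\varphi=0\}$. Let $\gamma(\Lambda)\ge0$ solve $\gamma(\gamma+N-2)=\Lambda$, and set
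\begin{equation}\label{nuST}
\nu(b)=\inf\Big\{b\,\gamma\big(\Lambda(A,\varphi_1)\big)+\gamma\big(\Lambda(\Id,\varphi_2)\big):\ \varphi_i\in H^1(S_1),\ \varphi_1\varphi_2=0\Big\}.
\end{equation}
Then $\nu_{A,2}=\nu(1)$, and $\nu_{A,N}=\nu(a_N^{-N/2})$ for $N\ge3$.

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
($i$) A planar homogeneous pair in the variables $(x_1,x_N)$ is a homogeneous pair in $\R^N$. So $\nuh\le\fn(\sqrt{a_N})<2$, and it remains to show $\nu_{A,N}<\nu^*$.

Let $N=2$. Then $\mathcal T_A(\psi)=K^2\psi_\theta^2/\mu$. If $\{\varphi\ne0\}$ is an arc $\omega$, the change of variable $K^{-1}\int\mu\,d\theta$ gives
\[
\sqrt{\Lambda(A,\varphi)}=\frac{\pi K}{\int_\omega\mu}.
\]
Now $K\Theta'=1/\langle A^{-1}x,x\rangle\le\mu$ by the Cauchy-Schwarz inequality, strictly off the axes. Using an optimal arc in \eqref{arcs}, we get $\nu_{A,2}<\fn(K)=\nu^*$. Using instead short fixed arcs, and the bound $\Lambda(\Id,\varphi_2)\ge1/4$ when $\varphi_1\not\equiv0$, we see that $\nu_{A,2}\to1/2$ as $K\to\infty$.

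Let $N\ge3$ and $b=a_N^{1-N/2}$. We refine \cite[Lemma 2.2]{ST}. As shown there, for almost every radius, which we rescale to $1$,
\[
I_1(1)\le\int_{S_1}\Gamma_Au_1\langle A\nabla u_1,x\rangle-\frac12\int_{S_1}u_1^2\langle A\nabla\Gamma_A,x\rangle .
\]
On $S_1$ we have $1\le\Gamma_A\le1/b$ and
\[
-\langle A\nabla\Gamma_A,x\rangle=\frac{(N-2)\Gamma_A}{\langle A^{-1}x,x\rangle}\le(N-2)\Gamma_A\mu .
\]
With $\gamma=\gamma(\Lambda(A,u_1|_{S_1}))$, Young's inequality gives
\[
b\,I_1(1)\le\frac{N-2+\gamma}2\int_{S_1}u_1^2\mu+\frac1{2\gamma}\int_{S_1}\frac{\langle A\nabla u_1,x\rangle^2}\mu
\le\frac1{2\gamma}\int_{S_1}\langle A\nabla u_1,\nabla u_1\rangle\le\frac{I_1'(1)}{2\gamma}.
\]
The same holds for $u_2$, with $A=\Id$ and $b=1$. Hence $J_{\nu(b)}$ is non-decreasing. Applying this to self-similar pairs, we get $\nu(b)\le\nu^*$.

Along a minimizing sequence for $\nu(b)$, the values $\Lambda(\Id,\varphi_2)$ are bounded. By the Sobolev inequality $\{\varphi_2\ne0\}$ has measure bounded below, and then $\Lambda(A,\varphi_1)\ge c$ by the Poincar\'e inequality. Therefore
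\[
\nu_{A,N}\le\nu(b)-(b-a_N^{-N/2})\gamma(c)<\nu^* .
\]

($ii$) Take a regular self-similar pair, and let $\nu=\alpha_1+\alpha_2$. On $\operatorname{supp}u_1\times\operatorname{supp}u_2$ we have $|x-y|\ge c(|x|+|y|)$, with $c$ depending on the pair. The function $u_1(x)u_2(y)|x-y|^{-\nu}$ is invariant under $(x,y)\mapsto(\lambda x,\lambda y)$. So it attains a positive maximum at some $(x,y)$, and we write $x-y=de$ with $d>0$ and $|e|=1$.

Replace each $u_i$ by an $L_i$-harmonic function $v_i$ touching it from below at the relevant point. Then
\[
\log v_1(x)+\log v_2(y)-\nu\log|x-y|
\]
has a local maximum there. Hence $\nabla\log v_1=\nu e/d=-\nabla\log v_2$. With $S=A^{1/2}$, it follows that
\[
L_1\log v_1+L_2\log v_2=-\nu^2d^{-2}(|Se|^2+1).
\]
Let $P=\Id-2e\otimes e$. We sum the second derivatives in the directions $(S\xi,P\xi)$, with $\xi$ in an orthonormal basis. Using the Hilbert-Schmidt norm, we obtain
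\[
-\nu^2(|Se|^2+1)\le\nu\big(|S-P|^2-2|Se+e|^2\big)=\nu\big(|S-\Id|^2-2(|Se|^2+1)\big).
\]
Since $|Se|\ge1$, this gives $\nu\ge2-\frac12|S-\Id|^2$. We conclude by Corollary \ref{cor:reg}.

($iii$) In this part, constants depend only on $N$. By Theorem \ref{thm:plane} and the bound $\nuh\le2$, we may assume that $N\ge3$ and that $\nu^*$ is small. Take a regular self-similar pair of ratio $e^T$, with $\nu=\alpha_1+\alpha_2$ small, and set $\eps=\nu^{1/4}>\alpha_i$.

Fix $i$. Let $(s,\omega)$ be the logarithmic polar coordinates of $A^{-1/2}x$ if $i=1$, and of $x$ if $i=2$. In these coordinates
\[
\pa_s^2u_i+(N-2)\pa_su_i+\Delta_\omega u_i\ge0 .
\]
Denote by $\langle\cdot\rangle_i$ the mean with respect to $ds\,d\omega$ over a period, and let $\cD_i(\phi)=\langle\phi_s^2+|\nabla_\omega\phi|^2\rangle_i$. The function $H(s)=(\fint u_i^2\,d\omega)^{1/2}$ is positive and non-decreasing. Define
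\[
g(s)=\sup_{\tau\ge0}\big(\log H(s+\tau)-\eps\tau\big),\qquad\phi_i=e^{-g}u_i .
\]
Then $g\ge\log H$, $0\le g'\le\eps$, and $g-\alpha_is$ is $T$-periodic. Also $g'=\eps$ on $\{g>\log H\}$, so this set has density at most $\alpha_i/\eps$.

The function $\phi_i$ is Lipschitz and periodic, and $\fint\phi_i^2\,d\omega\le1$. Testing the differential inequality with $e^{-g}\phi_i$ over a period, we find
\[
\cD_i(\phi_i)\le\big\langle(g'^2+(N-2)g')\phi_i^2\big\rangle_i\le(N-2+\eps)\alpha_i .
\]
Where $g=\log H$, we have $\fint\phi_i^2=1$ and $0\le\fint\phi_i\le1$. There, by the Poincar\'e inequality,
\[
\fint(1-\phi_i)^2\le2\Big(1-\big(\textstyle\fint\phi_i\big)^2\Big)\le\fint|\nabla_\omega\phi_i|^2 .
\]
For the other values of $s$, we have $\fint(1-\phi_i)^2\le2$. Thus $\langle(1-\phi_i)^2\rangle_i\le C\alpha_i/\eps$.

In both coordinate systems, $s-t$ and $\omega$ are functions of $\theta$ only. So the functional
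\[
\cF(w)=\cD_1(w^+)+\cD_2(w^-)+\eps^2\langle(1-w^+)^2\rangle_1+\eps^2\langle(1-w^-)^2\rangle_2
\]
has the form \eqref{F}, and $\cF(\phi_1-\phi_2)\le(N-2+C\eps)\nu$. Lemma \ref{lem:sort} gives $\bar w(\theta)$ with the same bound. As $\nu/\eps^2=\eps^2$, the functions $\bar w^+$ and $\bar w^-$ have $L^2$ norm at least $1-C\eps$, each for its own normalized measure $d\omega$.

Let $\Lambda_1,\Lambda_2$ be the first Dirichlet eigenvalues of the disjoint open sets $\{\bar w>0\}$ and $\{\bar w<0\}$, each computed in its own variable $\omega$. We have just shown that $\Lambda_1+\Lambda_2\le(N-2+C\eps)\nu$. First eigenfunctions of smooth subdomains yield homogeneous pairs with degrees arbitrarily close to $\gamma(\Lambda_i)\le\Lambda_i/(N-2)$. Hence $\nuh\le(1+C\nu^{1/4})\nu$, and we let $\nu\to\nu^*$.
\end{proof}

\section{Liouville-type theorems}\label{sec:liou}

The optimal exponent also applies to phases which compete without being segregated.

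\begin{theorem}\label{thm:liou}
Let $u_1,u_2\in H^1_\loc(\R^N)\cap C(\R^N)$ be non-negative, with $L_iu_i\ge0$. One of them vanishes identically in each of the following cases:
\begin{itemize}
\item[($i$)] $u_1u_2\equiv0$ and $\liminf_{r\to\infty}r^{-\nu^*}M(r)=0$;
\item[($ii$)] $r^{-\nu}M(r)\to0$ as $r\to\infty$ for some $\nu<\nu^*$, and $L_1u_1\ge u_1^pg(u_2)$, where $p\ge1$ and $g\ge0$ is continuous, non-decreasing and positive on $(0,\infty)$.
\end{itemize}
\end{theorem}

\begin{proof}
Case ($i$) follows from Proposition \ref{prop:sup}. In case ($ii$), suppose that both functions are non-trivial. Let $r_n$ maximize $r^{-\nu}M(r)$ on $[n,\infty)$, and put $v_{i,n}=u_i(r_n\,\cdot)/M_i(r_n)$. These subsolutions have supremum $1$ in $B_1$, and the product of their suprema in $B_r$ is at most $r^\nu$ for $r\ge1$. A subsequence converges in $L^2_\loc$ and a.e.\ to subsolutions $v_1,v_2$. They obey the same upper bound, and are non-trivial by \eqref{basic}.

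We have $M_i(r_n)\ge m>0$ for large $n$. Testing the inequality for $u_1$ with a cutoff function gives, for every $R>0$,
\[
r_n^2\,m^{p-1}\int_{B_R}v_{1,n}^p\,g(mv_{2,n})\le C_R .
\]
By Fatou's lemma $v_1v_2=0$ a.e. This contradicts Proposition \ref{prop:sup}, since $\nu<\nu^*$.
\end{proof}

\begin{remark}
Given $k$ operators, let $\nu^*_{\min}$ be the least of the exponents $\nu^*$ of their pairs, each pair being reduced to the form \eqref{A}. Theorem \ref{thm:liou} shows that the Liouville theorems \cite[Theorems 3.1 and 3.4]{ST} hold with the optimal exponents in place of those of \cite{ST}. The proofs of the uniform H\"older bounds for competing systems in \cite[Theorems 1.2 and 1.3]{ST} use the exponent only through these two results. They therefore apply to every $\alpha<\nu^*_{\min}/2$. In the plane this includes all $\alpha\le3/4$, however strong the anisotropy. By the last statement of Theorem \ref{thm:plane}, the planar Liouville theorem for subsolutions with a common growth rate $\alpha$ is false for every $\alpha>\nu^*_{\min}/2$.
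\end{remark}

\end{document}
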